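\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bH{\mathbb H}
\def\bN{\mathbb N}
\def\bR{\mathbb R}
\def\bT{\mathbb T}
\def\bZ{\mathbb Z}
\def\cL{\mathcal L}
\def\sL{\mathscr L}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Restriction on the Heisenberg nilmanifold]
{An elementary proof of the restriction theorem\\ on the three-dimensional Heisenberg nilmanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of the $L^2$--$L^4$ spectral restriction theorem of Bahouri and Fischer on the three-dimensional Heisenberg nilmanifold. It consists in applying Ladyzhenskaya's slicing argument to the fibre average of $|f|^2$, and it requires no formula for the eigenfunctions. By a separate elementary argument, we also improve their bound $\mu^{1/2+\epsilon}$ to the optimal $\mu^{1/2}$.
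\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Restriction on the torus}
The model for the estimates considered here is a theorem of Zygmund \cite{Z}: every eigenfunction $f$ of the Laplacian on $\bT^2=\bR^2/\bZ^2$ satisfies
\begin{equation}\label{eq_zyg}
\|f\|_{L^4(\bT^2)}\leq 5^{1/4}\|f\|_{L^2(\bT^2)}.
\end{equation}
Its proof counts the ways of writing a vector as the difference of two lattice points on a circle. A much softer tool is Ladyzhenskaya's inequality \cite{La},
\begin{equation}\label{eq_lad}
\|f\|_{L^4(\bT^2)}^2\leq C\|f\|_{L^2(\bT^2)}\|f\|_{H^1(\bT^2)},
\end{equation}
which follows from the fundamental theorem of calculus. For an eigenfunction with eigenvalue $\mu^2>0$, it gives \eqref{eq_zyg} only with a loss of $\mu^{1/2}$. Our main observation is that on the Heisenberg nilmanifold the soft argument already yields the optimal exponent.

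\subsection{Setting and statement of the main results}
Let $M=\Gamma\backslash\bH_1$ be the quotient of the three-dimensional Heisenberg group by its integer points, and let $\cL_M$ be its canonical sub-Laplacian; the definitions are given in Section \ref{sec_not}. We write $\Pi_\mu$ for the orthogonal projector of $L^2(M)$ onto $\ker(\sqrt{\cL_M}-\mu)$. Our purpose is to give a short proof of the following result.

\begin{theorem}[Bahouri--Fischer {\cite[Theorem 1.1]{BF}}]\label{main}
For every $\epsilon>0$ there is a constant $C_\epsilon$ such that, for all $\mu>0$,
\begin{equation}\label{eq_main}
\|\Pi_\mu\|_{\sL(L^2(M),L^4(M))}
=\|\Pi_\mu\|_{\sL(L^{4/3}(M),L^2(M))}
\leq C_\epsilon\,\mu^{\frac12+\epsilon}.
\end{equation}
\end{theorem}

The manifold $M$ is a circle bundle over $\bT^2$. An eigenfunction $f$ has only $O_\epsilon(\mu^\epsilon)$ frequencies along the fibres, so $|f|^2$ is at most $O_\epsilon(\mu^\epsilon)$ times its fibre average. This average lives on $\bT^2$, and its gradient is controlled by the horizontal derivatives of $f$. The proof of \eqref{eq_lad} therefore applies to it, and Theorem \ref{main} follows.

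Whether the factor $\mu^\epsilon$ is necessary is left open in \cite{BF}. With two more lemmas, we show that it is not.

\begin{theorem}\label{thm_noeps}
The estimate \eqref{eq_main} also holds with $\epsilon=0$.
\end{theorem}

No smaller power of $\mu$ is possible, as was shown in \cite{BF}. We include a direct proof of this fact in the following form.

\begin{proposition}[\cite{BF}]\label{prop_sharp}
There is $C>0$ such that $\|\Pi_\mu\|_{\sL(L^2(M),L^4(M))}\geq C\mu^{1/2}$ whenever $\mu^2/2\pi$ is a sufficiently large integer.
\end{proposition}

\subsection{A brief overview of earlier work}

\subsubsection{The proof of Bahouri and Fischer}
The only earlier proof of Theorem \ref{main} known to us is the original one. It starts from an orthonormal basis of eigenfunctions, built from Hermite functions with the Schr\"odinger representations and the Berezin--Weil--Zak transform. For each non-zero central frequency, the $L^4$ norm of an eigenfunction is computed exactly as a lattice sum involving a discrete short-time Fourier transform and a Laguerre function. This sum is then estimated by means of Laguerre bounds. The zero frequency is handled by \eqref{eq_zyg}, and the frequencies are summed with the divisor bound.

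From \cite{BF} we keep the expansion in the central variable and the use of the divisor bound. We need neither the representation theory, the basis, the $L^4$ identity, the special functions, nor Zygmund's theorem.

\subsubsection{Origin of the tools used here}
The spectrum of $\cL_M$ is classical \cite{DS,Fo}. We recover the part of it that we need with the usual annihilation operator; see \cite[Section 2]{KR} for the same computation in the plane. Proposition \ref{prop_key} is a fibre-averaged form of a familiar device, which transfers Sobolev-type inequalities to magnetic operators through the diamagnetic inequality; see for instance \cite{DELL}. Norms that treat the central variable separately already appear in M\"uller's restriction theorem on the Heisenberg group \cite{Mu}.

Theorem \ref{thm_noeps} exploits a gain in the higher Landau levels. On the reduced Heisenberg group, the sharp form of this gain is due to Koch and Ricci \cite{KR}. A weaker form suffices on $M$, and we obtain it by a standard quasimode argument (compare \cite{KTZ}). We combine it with Zygmund's method, applied along the fibres, and with the classical count of representations of a rational number as a sum of two unit fractions (see \cite{BE}).

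\subsection{Layout and notation}
Section \ref{sec_not} contains the definitions. Theorem \ref{main} is proved in Sections \ref{sec_freq}--\ref{sec_pf}. Sections \ref{sec_noeps} and \ref{sec_sharp}, which play no part in that proof, establish Theorem \ref{thm_noeps} and Proposition \ref{prop_sharp}.

We abbreviate $\|\cdot\|_{L^p(M)}$ to $\|\cdot\|_p$. The symbol $\lesssim$ denotes an inequality up to an absolute constant, and any dependence on a parameter is shown as a subscript. The number of positive divisors of $n\in\bN=\{1,2,\dots\}$ is denoted by $\tau(n)$. We shall use the divisor bound \cite[Theorem 315]{HW}:
\begin{equation}\label{eq_div}
\tau(n)\lesssim_\delta n^\delta\qquad\text{for every }\delta>0.
\end{equation}

\section{Notation and basic properties}\label{sec_not}

\subsection{The nilmanifold and its sub-Laplacian}
We follow the conventions of \cite{BF}. Thus $\bH_1$ is $\bR^3$ with the product
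\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab'),
\]
and $\Gamma$ is the subgroup of integer points. A function on $M=\Gamma\backslash\bH_1$ is a function on $\bR^3$ such that
\begin{equation}\label{eq_per}
f(a+m,\,b+n,\,c+p+mb)=f(a,b,c),\qquad m,n,p\in\bZ,
\end{equation}
and its integral over $M$ is its Lebesgue integral over $[0,1)^3$. The left-invariant vector fields
\[
A=\partial_a,\qquad B=\partial_b+a\partial_c,\qquad S=[A,B]=\partial_c
\]
act on $C^\infty(M)$, and $S$ commutes with $A$ and $B$. The sub-Laplacian $\cL_M$ is the self-adjoint extension of $-(A^2+B^2)$. Since $A$, $B$ and $[A,B]$ span the tangent space at each point, its eigenfunctions are smooth \cite{Ho}.

\subsection{Averages along the fibres}
For a continuous function $g$ on $M$, we set
\[
\av{g}(a,b):=\int_0^1g(a,b,c)\,dc.
\]
By \eqref{eq_per}, this is a function on $\bT^2$, and $\int_{\bT^2}\av g=\int_Mg$. If $g$ is smooth, then $\av{\partial_cg}=0$, so that
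\begin{equation}\label{eq_av}
\partial_a\av g=\av{Ag},\qquad \partial_b\av g=\av{Bg}.
\end{equation}
In particular $\int_MAg=\int_MBg=0$. Hence $A$ and $B$ are skew-symmetric, and
\begin{equation}\label{eq_energy}
(\cL_Mf,f)_{L^2(M)}=\|Af\|_2^2+\|Bf\|_2^2,\qquad f\in C^\infty(M).
\end{equation}

\subsection{Fourier series in the central variable}
We say that $f\in C^\infty(M)$ has \emph{frequency} $\lambda\in\bZ$ if $Sf=2\pi i\lambda f$. In that case $|f|$ does not depend on $c$, and $Af$ and $Bf$ also have frequency $\lambda$. Any $f\in C^\infty(M)$ expands as
\[
f=\sum_{\lambda\in\bZ}f_\lambda,\qquad
f_\lambda(a,b,c):=\int_0^1f(a,b,c+t)\,e^{-2\pi i\lambda t}\,dt,
\]
where $f_\lambda\in C^\infty(M)$ has frequency $\lambda$. Parseval's identity on each fibre reads
\begin{equation}\label{eq_pars}
\av{|f|^2}=\sum_{\lambda\in\bZ}|f_\lambda|^2.
\end{equation}
The map $f\mapsto f_\lambda$ commutes with $A$ and $B$, so it preserves each eigenspace of $\cL_M$.

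\section{Proof of the main results}

\subsection{The frequencies of an eigenfunction}\label{sec_freq}

\begin{lemma}\label{lem_freq}
Let $f\neq0$ have frequency $\lambda\neq0$ and satisfy $\cL_Mf=\mu^2f$. Then $\mu^2=2\pi|\lambda|(2\ell+1)$ for some integer $\ell\geq0$.
\end{lemma}

\begin{proof}
Replacing $f$ by $\bar f$ if necessary, we may assume $\lambda>0$. Let $Z=A-iB$ and $Z^*=-A-iB$. On functions of frequency $\lambda$ we have $[A,B]=2\pi i\lambda$, and therefore
\begin{equation}\label{eq_ZZ}
Z^*Z=\cL_M-2\pi\lambda,\qquad ZZ^*=\cL_M+2\pi\lambda.
\end{equation}
Computing $ZZ^*Z$ in two ways gives $\cL_MZ=Z(\cL_M-4\pi\lambda)$, whence
\[
\cL_MZ^jf=(\mu^2-4\pi\lambda j)Z^jf,\qquad j\geq0.
\]
As $\cL_M\geq0$, there is a largest $\ell\geq0$ with $Z^\ell f\neq0$. Then $Z^*Z(Z^\ell f)=0$, and \eqref{eq_ZZ} yields $\mu^2-4\pi\lambda\ell-2\pi\lambda=0$.
\end{proof}

\subsection{A key property of the fibre average}

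\begin{proposition}\label{prop_key}
For every $f\in C^\infty(M)$ with $\|f\|_2=1$, we have
\[
\int_{\bT^2}\av{|f|^2}^2\leq\big(1+\|Af\|_2\big)\big(1+\|Bf\|_2\big).
\]
\end{proposition}

\begin{proof}
Let $u=\av{|f|^2}$. By \eqref{eq_av},
\[
\tfrac12|\partial_au|\leq\av{|f|\,|Af|},\qquad \tfrac12|\partial_bu|\leq\av{|f|\,|Bf|}.
\]
Two points of a circle are joined by two arcs, so a smooth real function $v$ on $\bR/\bZ$ satisfies $\max v\leq\int_0^1(v+\frac12|v'|)$. Using this in each variable, we get $u(a,b)\leq U(b)$ and $u(a,b)\leq V(a)$, where
\[
U(b):=\int_0^1\av{|f|^2+|f|\,|Af|}\,da,\qquad
V(a):=\int_0^1\av{|f|^2+|f|\,|Bf|}\,db.
\]
Hence $\int_{\bT^2}u^2\leq\int_0^1U\cdot\int_0^1V$. By the Cauchy--Schwarz inequality on $M$, the two factors are at most $1+\|Af\|_2$ and $1+\|Bf\|_2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec_pf}
The two norms in \eqref{eq_main} are equal by duality, because $\Pi_\mu$ is self-adjoint. As $\Pi_\mu$ is a contraction on $L^2(M)$, it remains to bound $\|f\|_4$ when $\cL_Mf=\mu^2f$ and $\|f\|_2=1$.

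Let $\Lambda=\{\lambda\in\bZ:f_\lambda\neq0\}$. If $\Lambda=\{0\}$, then $f$ is an eigenfunction of the Laplacian on $\bT^2$, and $\mu>0$ forces $\mu\geq2\pi$. Otherwise, Lemma \ref{lem_freq} shows that $N=\mu^2/2\pi$ is a positive integer divisible by every non-zero element of $\Lambda$, so that $\#\Lambda\leq1+2\tau(N)$. In both cases $\mu\geq1$ and, by \eqref{eq_div}, $\#\Lambda\lesssim_\epsilon\mu^{4\epsilon}$.

The Cauchy--Schwarz inequality and \eqref{eq_pars} give $|f|^2\leq\#\Lambda\,\av{|f|^2}$ at every point. Moreover $\|Af\|_2,\|Bf\|_2\leq\mu$ by \eqref{eq_energy}. Proposition \ref{prop_key} now yields
\begin{equation}\label{eq_explicit}
\int_M|f|^4\leq\#\Lambda\int_M\av{|f|^2}\,|f|^2
=\#\Lambda\int_{\bT^2}\av{|f|^2}^2
\leq\#\Lambda\,(1+\mu)^2.
\end{equation}
The right-hand side is $\lesssim_\epsilon\mu^{2+4\epsilon}$, and Theorem \ref{main} is proved. \qed

\subsection{Proof of Theorem \ref{thm_noeps}}\label{sec_noeps}
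The loss $\mu^\epsilon$ above comes from treating all the frequencies $\pm N/k$, $k\mid N$, alike. We now show that the frequency $N/k$ gains a power of $k$, while it costs only $\tau(k^2)$ in the summation.

\subsubsection{A pointwise bound at a fixed frequency}

\begin{lemma}\label{lem_sup}
If $f$ has frequency $\lambda\neq0$ and $\cL_Mf=\mu^2f$ with $\mu>0$, then
\[
\|f\|_\infty^2\lesssim|\lambda|^{1/2}\mu\,\|f\|_2^2.
\]
\end{lemma}

\begin{proof}
Assume $\|f\|_2=1$ and set $s=|\lambda|^{1/2}$, so that $1\leq s\leq\mu$ by Lemma \ref{lem_freq}. Fix $x_0\in\bH_1$ and let
\[
F(a,b)=f\big(x_0\,(a,b,0)\big),\qquad D=\partial_b+2\pi i\lambda a.
\]
By left-invariance, $-(\partial_a^2+D^2)F=\mu^2F$, and $|F|$, $|\partial_aF|$, $|DF|$ are translates of the $\bZ^2$-periodic functions $|f|$, $|Af|$, $|Bf|$. The square $Q=(-\frac1{2s},\frac1{2s})^2$ has side at most $1$, so
\[
\|F\|_{L^2(Q)}\leq1,\qquad \|\partial_aF\|_{L^2(Q)}\leq\mu,\qquad\|DF\|_{L^2(Q)}\leq\mu.
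\]
With $\Delta=-\partial_a^2-\partial_b^2$, the equation for $F$ can be written as
\[
(\Delta-\mu^2)F=4\pi i\lambda a\,DF+4\pi^2\lambda^2a^2F.
\]
Since $|\lambda a|\leq s\leq\mu$ on $Q$, we obtain $\|\nabla F\|_{L^2(Q)}\lesssim\mu$ and $\|(\Delta-\mu^2)F\|_{L^2(Q)}\lesssim s\mu$.

Fix $\chi\in C_c^\infty((-\frac12,\frac12)^2)$ with $\chi(0)=1$, and set $\chi_s=\chi(s\,\cdot)$ and $G=\chi_sF$. Then $\|G\|_{L^2(\bR^2)}\lesssim1$, and each term on the right-hand side of
\[
(\Delta-\mu^2)G=\chi_s(\Delta-\mu^2)F-2\nabla\chi_s\cdot\nabla F+(\Delta\chi_s)F
\]
has norm $\lesssim s\mu$ in $L^2(\bR^2)$. Let $\widehat G(\xi)=\int_{\bR^2}G(y)e^{-2\pi iy\cdot\xi}dy$ and $\sigma(\xi)=4\pi^2|\xi|^2-\mu^2+is\mu$. Plancherel's theorem gives $\|\sigma\widehat G\|_{L^2(\bR^2)}\lesssim s\mu$, while in polar coordinates
\[
\int_{\bR^2}\frac{d\xi}{|\sigma(\xi)|^2}=\frac1{4\pi}\int_0^\infty\frac{dt}{(t-\mu^2)^2+s^2\mu^2}\leq\frac1{4s\mu}.
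\]
By Fourier inversion and the Cauchy--Schwarz inequality,
$|f(x_0)|^2=|G(0)|^2\leq\|\widehat G\|_{L^1(\bR^2)}^2\lesssim s\mu$.
\end{proof}

\subsubsection{Zygmund's argument along the fibres}

\begin{lemma}\label{lem_arith}
For any $N\in\bN$ and any complex numbers $z_k$ indexed by the positive divisors of $N$, we have
\[
\int_0^1\Big|\sum_{k\mid N}z_k\,e^{2\pi icN/k}\Big|^4dc\leq\Big(\sum_{k\mid N}\tau(k^2)|z_k|^2\Big)^2.
\]
\end{lemma}

\begin{proof}
Let $r(t)$ be the number of pairs $(x,y)\in\bN^2$ with $\frac1x+\frac1y=t$. If $t=p/q$ with $p,q\in\bN$, this equation implies $(px-q)(py-q)=q^2$ and $px>q$. The solution is determined by the positive divisor $px-q$ of $q^2$, so $r(p/q)\leq\tau(q^2)$. In particular,
\[
r\big(\tfrac1j+\tfrac1k\big)\leq\tau(j^2k^2)\leq\tau(j^2)\tau(k^2).
\]
By Parseval's identity for the square of the sum and the Cauchy--Schwarz inequality, the integral in the statement equals
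\[
\sum_t\Big|\sum_{\substack{j,k\mid N\\ 1/j+1/k=t}}z_jz_k\Big|^2
\leq\sum_{j,k\mid N}r\big(\tfrac1j+\tfrac1k\big)|z_j|^2|z_k|^2,
\]
and the lemma follows.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm_noeps}}
Let $\cL_Mf=\mu^2f$ with $\mu>0$ and $\|f\|_2=1$; recall that $\mu\geq1$. We write $f=f_-+f_0+f_+$ according to the sign of the frequency. By \eqref{eq_explicit} with $\#\Lambda=1$, we have $\|f_0\|_4\lesssim\mu^{1/2}$. Since $\overline{f_-}=(\bar f)_+$, it suffices to estimate $f_+$, which we may assume to be non-zero.

By Lemma \ref{lem_freq}, $N=\mu^2/2\pi$ is an integer and $f_+=\sum_{k\mid N}f_{N/k}$. As $N/k\leq\mu^2/k$, Lemma \ref{lem_sup} gives
\[
\|f_{N/k}\|_4^2\leq\|f_{N/k}\|_\infty\|f_{N/k}\|_2\lesssim\mu\,k^{-1/4}\|f_{N/k}\|_2^2.
\]
We apply Lemma \ref{lem_arith} on each fibre with $z_k=f_{N/k}(a,b,0)$, and then the triangle inequality in $L^2(\bT^2)$:
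\begin{align*}
\|f_+\|_4^2
&\leq\Big\|\sum_{k\mid N}\tau(k^2)|f_{N/k}|^2\Big\|_{L^2(\bT^2)}
\leq\sum_{k\mid N}\tau(k^2)\|f_{N/k}\|_4^2\\
&\lesssim\mu\sum_{k\mid N}\frac{\tau(k^2)}{k^{1/4}}\,\|f_{N/k}\|_2^2\lesssim\mu.
\end{align*}
The last step uses \eqref{eq_div} with $\delta=1/8$, together with \eqref{eq_pars}. This proves Theorem \ref{thm_noeps}. \qed

\subsection{Proof of the sharpness}\label{sec_sharp}
We prove Proposition \ref{prop_sharp} by periodising a Gaussian. For $N\in\bN$, the function
\[
\phi(a,b,c)=\exp\Big(2\pi iN\Big(c-\frac{ab}2\Big)-\frac{\pi N}2(a^2+b^2)\Big)
\]
on $\bH_1$ satisfies $S\phi=2\pi iN\phi$ and $(A-iB)\phi=0$. The series
\[
f(x)=\sum_{m,n\in\bZ}\phi\big((m,n,0)\,x\big)
\]
converges locally uniformly with all its derivatives, so $f$ satisfies the same two equations. It is $\Gamma$-invariant because $\phi$ is $1$-periodic in $c$. By \eqref{eq_ZZ}, $\cL_Mf=\mu^2f$ with $\mu^2=2\pi N$.

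On the fundamental domain $[-\frac12,\frac12)^3$, we have $|a+m|\geq|m|/2$ and $|b+n|\geq|n|/2$, hence
\[
|f-\phi|\leq\sum_{(m,n)\neq(0,0)}e^{-\pi N(m^2+n^2)/8}\lesssim e^{-\pi N/8}.
\]
For $p=2$ and $p=4$, it follows that
\[
\|f\|_p^p\sim\int_{\bR^2}e^{-p\pi N(a^2+b^2)/2}\,da\,db=\frac2{pN}\qquad\text{as }N\to\infty.
\]
Thus $\|f\|_4/\|f\|_2\sim(N/2)^{1/4}=(4\pi)^{-1/4}\mu^{1/2}$, as required. \qed

\begin{remark}
The lower bound in \cite[Proposition 1.2]{BF} is stated for every positive $\mu$ in the spectrum, but its proof concerns $\mu^2\in2\pi\bN$, and some restriction of this kind is needed. Indeed, if $\mu=2\pi|\omega|$ with $\omega\in\bZ^2\setminus\{0\}$, then $\mu^2/2\pi$ is irrational. By Lemma \ref{lem_freq}, all the corresponding eigenfunctions come from $\bT^2$, and they obey \eqref{eq_zyg}.
\end{remark}

\end{document}
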